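\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Q{{\mathbb Q}}
\def\Qb{\overline{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\sL{{\mathscr L}}
\def\f{{\mathfrak f}}
\def\fF{{\mathfrak F}}
\def\triv{{\mathbf 1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\BSD}{BSD}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
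\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncy}{m}{n}
\DeclareMathSymbol{\sha}{\mathord}{cyr}{"58}

\begin{document}

\title[BSD-type properties of Artin twists]{On the BSD-type properties of $L$-values of Artin twists: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dokchitser, Evans and Wiersema deduced from standard conjectures on $L$-functions that the Birch--Swinnerton-Dyer quotients of an elliptic curve factorise according to Artin representations, with Galois equivariant and suitably integral factors in rank zero. We give a short proof of their theorem. Equivariance comes from the Galois action on a single determinant. Both cases of integrality come from one argument with cusps on $X_1(N)$, which needs no theorem on Manin constants. We also recover their norm formulae, and show by an example that two of their auxiliary assertions require an extra hypothesis.
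\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a number field, the $L$-function of an elliptic curve $E/\Q$ breaks up into twists $L(E,\rho,s)$ by Artin representations. The arithmetic side of the Birch--Swinnerton-Dyer formula has no visible decomposition of this kind. Dokchitser, Evans and Wiersema \cite{DEW} listed the properties that such a decomposition ought to have, proved that the standard conjectures on $L$-functions supply one, and drew consequences for ranks and Tate--Shafarevich groups. The purpose of this article is to prove their existence theorem by a shorter and more elementary route.

\subsection{The arithmetic conjecture}

Let $F$ be a number field of signature $(r_1,r_2)$ and discriminant $\Delta_F$. According to the Birch--Swinnerton-Dyer conjecture, $\sha_{E/F}$ is finite, $L(E/F,s)$ vanishes at $s=1$ to order $r=\rk E/F$, and
\[
 \lim_{s\to1}\frac{L(E/F,s)}{(s-1)^r}\cdot\frac{\sqrt{|\Delta_F|}}{\Omega_+^{r_1+r_2}|\Omega_-|^{r_2}}
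 =\frac{\Reg_{E/F}|\sha_{E/F}|\,C_{E/F}}{|E(F)_{\rm tors}|^2}=:\BSD(E/F);
 \tag{$\dagger$}\label{bsd}
\]
see \S\ref{ss:notation} for the notation. The proposed decomposition of $\BSD(E/F)$ is as follows.

\begin{conjecture}[\cite{DEW} Conjecture 4]\label{conj}
Given an elliptic curve $E/\Q$, one can attach numbers $\BSD(E,\rho)\in\C^\times$ to the Artin representations $\rho$ over $\Q$ so that the following hold. Here $r=\langle\rho,E(K)_\C\rangle$, where $\rho$ factors through $\Gal(K/\Q)$.
\begin{enumerate}[leftmargin=2.5em]
\item[C1.] For each number field $F$, $\sha_{E/F}$ is finite and $\BSD(E,\Ind_{F/\Q}\triv)=\BSD(E/F)$.
\item[C2.] $\BSD(E,\rho\oplus\rho')=\BSD(E,\rho)\BSD(E,\rho')$.
\item[C3.] $\BSD(E,\rho)=(-1)^rw_{E,\rho}w_\rho^{-2}\BSD(E,\rho^*)$.
\item[C4.] For self-dual $\rho$, the number $\BSD(E,\rho)$ is real and has the sign of $w_\rho$.
\item[C5.] If $r=0$, then $\BSD(E,\rho)\in\Q(\rho)^\times$, and $\BSD(E,\rho^\sigma)=\sigma(\BSD(E,\rho))$ for every $\sigma\in\Gal(\Q(\rho)/\Q)$.
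\item[C6.] If $r=0$ and $\rho$ is a non-trivial primitive Dirichlet character of order $d$, then $\BSD(E,\rho)\in\Z[\zeta_d]$ in each of two cases: when $E$ and $\rho$ have coprime conductors, and when $E$ is semistable without non-trivial isogenies over $\Q$.
\end{enumerate}
\end{conjecture}

\begin{theorem}[\cite{DEW} Theorem 5; see Theorem \ref{thm:properties}]\label{thm:main}
Suppose that every $L(E,\rho,s)$ continues analytically to $\C$ and satisfies the functional equation, the Riemann hypothesis and Deligne's period conjecture. Suppose also that $E$ satisfies Stevens's Manin constant conjecture, and the Birch--Swinnerton-Dyer conjecture over all number fields. Then Conjecture \ref{conj} holds for $E$.
\end{theorem}

\subsection{Modified $L$-values}

Our candidate for $\BSD(E,\rho)$ is the one from \cite{DEW}.

\begin{definition}\label{def:L}
With $L^*(E,\rho)$ the leading Taylor coefficient of $L(E,\rho,s)$ at $s=1$, put
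\[
 \sL(E,\rho)=\frac{L^*(E,\rho)\sqrt{\f_\rho}}{\Omega_+^{d^+}|\Omega_-|^{d^-}w_\rho}.
\]
\end{definition}

Properties (C1)--(C4) are formal, and we check them just as \cite{DEW} does. The content lies in (C5) and (C6), and these are the steps that we simplify.

For (C5), the proof in \cite{DEW} establishes a theorem on periods of tensor products of motives (Theorem 22 there), and combines it with Deligne's formula for the determinant of an Artin motive. We instead write the period matrix of the twist as a diagonal matrix times $P^{-1}$, where $P$ comes from Galois descent. Galois acts on $\det P$ and on the Gauss sum of $\rho$ through inverse characters, so their product is rational over the coefficient field. Comparing a determinant with a Gauss sum in this way is an idea of Fr\"ohlich and Deligne (see \cite{Martinet} and \cite{Deligne} \S\S5--6). The resulting period already appears in \cite{BD}.

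For (C6), the proof in \cite{DEW} quotes Theorems 1 and 2 of Wiersema and Wuthrich \cite{WW}. These are proved by separate arguments on $X_0(N)$ and $X_1(N)$, and the semistable case rests on \v{C}esnavi\v{c}ius's proof of Manin's conjecture for semistable curves \cite{Ces}. We use none of these results. In both cases of (C6), Stevens's parametrisation takes a single value on the cusps with denominator $\f_\rho$, and integrality follows at once from Birch's formula. The passage from cusps to $L$-values, including the pairing of $a$ with $-a$, is adapted from \cite{WW} \S2 (see also \cite{Ang} \S3). The two cases merge because diamond operators translate the parametrisation by rational torsion points. That fact is familiar from the comparison of optimal curves; see \cite{Ces} Lemma 2.12 and \cite{CLN}.

\begin{remark}
Chi, Liu and Nie \cite{CLN} have recently announced a proof of Stevens's conjecture, which would remove that hypothesis from Theorem \ref{thm:main}. We do not rely on it.
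\end{remark}

\begin{remark}\label{rmk:thirteen}
Theorem 13 of \cite{DEW} lists thirteen properties of $\sL(E,\rho)$. Its parts (1)--(5), (7) and (10) are contained in Theorem \ref{thm:properties} below, and the others in Corollary \ref{cor:norms}, with one qualification. Part (6) and the first sentence of part (8) say that $\sL(E,\rho)$ generates an ideal stable under complex conjugation and that $w_\rho^2/w_{E,\rho}$ is a root of unity. We show that these two assertions are equivalent, that they hold for coprime conductors, and that they fail in general (Example \ref{ex}). Neither plays a role in Theorem \ref{thm:main}.
\end{remark}

\subsection{Layout}

In \S\ref{s:twists} we prove Theorem \ref{thm:main}. The two main steps are Theorem \ref{thm:equivariance} for (C5) and Theorem \ref{thm:integrality} for (C6).

In \S\ref{s:norms} we derive the norm formulae and give the example of Remark \ref{rmk:thirteen}. A reader interested only in Theorem \ref{thm:main} can omit this section.

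\subsection{Notation}\label{ss:notation}

We regard $\Qb$ as a subfield of $\C$ and put $G_\Q=\Gal(\Qb/\Q)$.

\medskip

\begin{tabular}{ll}
$N$, $\omega$ & the conductor of $E/\Q$ and a global minimal differential.\\
$\Lambda$ & the lattice of periods of $\omega$.\\
$f$ & the newform $\sum a_ne^{2\pi inz}$ attached to $E$.\\
$C_{E/F}$ & $\prod_{v\nmid\infty}c_v|\omega/\omega_v^{\min}|_v$, with $c_v$ the Tamagawa number at $v$.\\
$E(K)_\C$ & $E(K)\otimes_\Z\C$.\\
$\langle\cdot,\cdot\rangle$ & the inner product of characters.\\
$\Q(\rho)$ & the field of character values of $\rho$.\\
$\rho^*$, $\rho^\sigma$ & the dual of $\rho$, and its conjugate by a field automorphism $\sigma$.\\
$d^\pm$ & the multiplicity of $\pm1$ as an eigenvalue of complex conjugation on $\rho$.\\
$\f_\rho$, $w_\rho$ & the Artin conductor and root number of $\rho$.\\
$w_E$, $w_{E,\rho}$ & the root numbers of $E/\Q$ and of its twist by $\rho$.
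\end{tabular}

\begin{notation}
The periods $\Omega_+\in\R_{>0}$ and $\Omega_-\in i\R_{>0}$ are defined by
\begin{equation}\label{eq:periods}
 2\re\Lambda=\Z\Omega_+,\qquad \Lambda\cap i\R=\Z\Omega_-.
\end{equation}
Thus $\Omega_+=\int_{E(\R)}|\omega|$ and $\Omega_+|\Omega_-|=\int_{E(\C)}|\omega\wedge\bar\omega|$, so that \eqref{bsd} is the usual formula. This is the normalisation of \cite{WW}, on which (C6) rests in \cite{DEW}. (If $E(\R)$ is disconnected, the integral defining $\Omega_-$ in \cite{DEW} should be taken over one component.)
\end{notation}

\begin{notation}\label{not:L}
As in \cite{DEW}, Euler factors are formed with geometric Frobenius, so
\[
 L(E,\rho,s)=\prod_p\det\bigl(1-\Frob_p^{-1}p^{-s}\bigm|(H^1_\ell(E)\otimes\rho)^{I_p}\bigr)^{-1},
\]
and likewise for the Artin $L$-function that defines $w_\rho$. A Dirichlet character $\chi$ modulo $m$ takes the value $\chi(a)$ on the automorphism $\zeta_m\mapsto\zeta_m^a$. The functional equation is
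\begin{equation}\label{eq:fe}
 \Gamma_\C(s)^{\dim\rho}L(E,\rho,s)=w_{E,\rho}N_{E,\rho}^{1-s}\,\Gamma_\C(2-s)^{\dim\rho}L(E,\rho^*,2-s),
\end{equation}
with $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$ and $N_{E,\rho}$ the conductor of the twist.

We use the standard Artin formalism (see \cite{Martinet}, \cite{Tate}). Under direct sums, $L(E,\rho,s)$, $\f_\rho$ and $w_\rho$ multiply and $d^\pm$ add. The integers $\f_\rho$ and $d^\pm$ are the same for $\rho$, $\rho^*$ and $\rho^\sigma$, and $w_\rho w_{\rho^*}=1$. For $\rho=\Ind_{F/\Q}\triv$ one has $L(E,\rho,s)=L(E/F,s)$, $\f_\rho=|\Delta_F|$ and $w_\rho=1$.
\end{notation}

\begin{conjecture}[Stevens, \cite{Stevens} Conjecture I]\label{conj:stevens}
There is a morphism $\varphi:X_1(N)\to E$ over $\Q$ with $\varphi^*\omega=\pm2\pi if(z)\,dz$.
\end{conjecture}

\section{Artin twists of elliptic curves}\label{s:twists}

\subsection{Deligne's period conjecture}\label{ss:deligne}

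We begin by spelling out this hypothesis. Realise $\rho$ on $V=\fF^{\dim\rho}$, where $\fF/\Q$ is a finite Galois extension, in such a way that complex conjugation acts by a diagonal matrix. Tensor products are over $\Q$. We identify $\fF\otimes\C$ with $\prod_{\sigma\in\Gal(\fF/\Q)}\C$ by $x\otimes z\mapsto(\sigma(x)z)_\sigma$.

The period $c^+$ of a critical motive with coefficients in $\fF$ is the determinant, in $\fF$-bases, of the comparison map $H_B^+\otimes\C\to(H_{dR}/F^0)\otimes\C$, where $+$ denotes the part fixed by complex conjugation. For $h^1(E)(1)$, the differential $\omega$ identifies $H_B$ with $\Q\Lambda$ and $H_{dR}/F^0={\rm Lie}\,E$ with $\Q$, and the comparison map is the inclusion $\Q\Lambda\subset\C$. The Artin motive of $V$ has Hodge type $(0,0)$, Betti realisation $V$ and de Rham realisation
\[
 D=(V\otimes\Qb)^{G_\Q};
\]
its comparison map is the identification $V\otimes\Qb=D\otimes\Qb$ given by Galois descent. The twist is the tensor product of these two motives. It has Hodge types $(-1,0)$ and $(0,-1)$, so it is critical, and by definition its period $c^+=(c^+_\sigma)_\sigma$ is the determinant of
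\begin{equation}\label{eq:periodmap}
 (\Q\Lambda\otimes V)^+\otimes\C\longrightarrow V\otimes\C=D\otimes\C,\qquad \Omega\otimes v\otimes z\longmapsto v\otimes\Omega z.
\end{equation}
Deligne's conjecture (\cite{Deligne} 2.7 and 2.8, exactly as in \cite{DEW} \S2.4) has two parts:
\begin{enumerate}[leftmargin=2.5em]
\item[D1.] $\ord_{s=1}L(E,\rho^\sigma,s)$ does not depend on $\sigma$.
\item[D2.] If $L(E,\rho,1)\ne0$, then some $x\in\fF^\times$ satisfies $L(E,\rho^\sigma,1)=\sigma(x)c^+_\sigma$ for all $\sigma$.
\end{enumerate}

\subsection{Galois equivariance}

Write $\tau(\rho)=i^{d^-}w_\rho\sqrt{\f_\rho}$ for the Galois Gauss sum. For a primitive Dirichlet character $\chi$ of conductor $m$, it is the classical sum $\sum_{a\bmod m}\bar\chi(a)e^{2\pi ia/m}$. Definition \ref{def:L} now reads
\begin{equation}\label{eq:Ltau}
 \sL(E,\rho)=(-1)^{d^-}\f_\rho\cdot\frac{L^*(E,\rho)}{\Omega_+^{d^+}\Omega_-^{d^-}\tau(\rho)}.
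\end{equation}
The Galois action on Gauss sums is classical. To fix the signs we recall its derivation, following \cite{Deligne} \S5.

\begin{lemma}[Fr\"ohlich, see \cite{Martinet} \S II.7]\label{lem:gauss}
For every automorphism $g$ of $\C$,
\[
 g(\tau(\rho))=\det\rho^g(g)\cdot\tau(\rho^g).
\]
In particular $\tau(\rho)$ has finitely many conjugates, and so is algebraic.
\end{lemma}

\begin{proof}
Let $\psi_p(x)=e^{2\pi i\{x\}_p}$, where $\{x\}_p$ is the fractional part of $x\in\Q_p$. Give $\Z_p$ volume $1$, and let the reciprocity map take uniformisers to geometric Frobenius elements. The local constants have the following standard properties (\cite{Tate} \S\S3.2--3.6), where $u\in\Z_p^\times$:
\begin{gather*}
 w_\rho\sqrt{\f_\rho}=i^{-d^-}\prod_p\eps_p(\rho,\psi_p),\qquad
 g(\eps_p(\rho,\psi_p))=\eps_p(\rho^g,g\circ\psi_p),\\
 \eps_p(\rho,\psi_p(u\,\cdot))=\det\rho(u)\,\eps_p(\rho,\psi_p).
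\end{gather*}
If $g$ acts on roots of unity through $(u_p)\in\prod_p\Z_p^\times$, then $g\circ\psi_p=\psi_p(u_p\,\cdot)$, and the reciprocity map takes $(u_p)$ to $g|_{\Q^{\rm ab}}$. Now multiply over all $p$.
\end{proof}

\begin{theorem}\label{thm:equivariance}
If $L(E,\rho,1)\neq0$ and {\rm(D2)} holds, then $\sL(E,\rho)\in\Q(\rho)^\times$, and $\sL(E,\rho^\sigma)=\sigma(\sL(E,\rho))$ for all $\sigma\in\Gal(\Q(\rho)/\Q)$.
\end{theorem}

\begin{proof}
Let $P$ be a matrix over $\fF\otimes\Qb$ whose columns form an $\fF$-basis of $D$. The space $(\Q\Lambda\otimes V)^+$ has the basis $\Omega_\pm\otimes e_j$, where $e_j$ runs over the standard basis of $V$ and $\pm$ is the sign of complex conjugation on $e_j$. In these bases \eqref{eq:periodmap} is $P^{-1}$ times a diagonal matrix with entries $\Omega_\pm$, so
\[
 c^+=\Omega_+^{d^+}\Omega_-^{d^-}/\det P.
\]

Let $g\in G_\Q$ act on $\fF\otimes\Qb$ through the second factor; in coordinates, $(gt)_\sigma=g(t_{g^{-1}\sigma})$. Put $T=(\tau(\rho^\sigma))_\sigma$. Then $gT=\det\rho(g)\,T$ by Lemma \ref{lem:gauss}, while $gP=\rho(g)^{-1}P$ by the definition of $D$. Hence $T\det P$ is fixed by $G_\Q$, and so lies in $\fF^\times$.

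We may therefore replace $1/\det P$ by $T$ in (D2). By \eqref{eq:Ltau}, this gives an $x\in\fF^\times$ with
\[
 \sL(E,\rho^\sigma)=\sigma\bigl((-1)^{d^-}\f_\rho\,x\bigr)\qquad\text{for all }\sigma\in\Gal(\fF/\Q).
\]
This is the required equivariance. Taking $\sigma\in\Gal(\fF/\Q(\rho))$ shows that $\sL(E,\rho)\in\Q(\rho)^\times$.
\end{proof}

\subsection{Integrality}

\begin{theorem}\label{thm:integrality}
Suppose Conjecture \ref{conj:stevens} holds for $E$. Let $\chi$ be a non-trivial primitive Dirichlet character of conductor $m$ and order $d$, with $L(E,\chi,1)\ne0$. Suppose that either
\begin{enumerate}[leftmargin=2.5em]
\item[(i)] $m$ is coprime to $N$, or
\item[(ii)] $E(\Q)$ is torsion-free and no prime of additive reduction divides $m$.
\end{enumerate}
Then $\sL(E,\chi)\in\Z[\zeta_d]$.
\end{theorem}

\begin{proof}
Throughout, $a$ denotes an integer coprime to $m$. We first show that
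\begin{equation}\label{eq:cusps}
 \varphi(a/m)=\varphi(1/m).
\end{equation}
In both cases $N'=N/\gcd(m,N)$ is coprime to $m$. So there are integers $x,y$ with $ay-mx=1$ and $y\equiv1\bmod N'$. The matrix
\[
 \gamma=\begin{pmatrix}a-mx&x\\ m(1-y)&y\end{pmatrix}
\]
lies in $\Gamma_0(N)$ and takes $1/m$ to $a/m$. In case (i) it lies in $\Gamma_1(N)$, which gives \eqref{eq:cusps}. In general it acts on $X_1(N)$ as a diamond operator, which is defined over $\Q$, has finite order and preserves $f(z)\,dz$. Thus $\varphi\circ\gamma-\varphi$ pulls $\omega$ back to $0$, and so is a constant $Q\in E(\Q)$. As $\varphi\circ\gamma^k=\varphi+kQ$, the point $Q$ is torsion. In case (ii) it is therefore zero, and \eqref{eq:cusps} holds again.

Put $\lambda(t)=2\pi i\int_{i\infty}^tf(z)\,dz$ for $t\in\Q$. This function has period $1$, and $\lambda(-t)=\overline{\lambda(t)}$ because the $a_n$ are real. Since $\varphi^*\omega=\pm2\pi if(z)\,dz$, equation \eqref{eq:cusps} says that all the $\lambda(a/m)$ are congruent modulo $\Lambda$. Setting $\mu(a)=\lambda(a/m)-\re\lambda(1/m)$, we find from \eqref{eq:periods} that
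\begin{align*}
 \mu(a)+\mu(-a)&=2\re\bigl(\lambda(a/m)-\lambda(1/m)\bigr)\in\Z\Omega_+,\\
 \mu(a)-\mu(-a)&=\lambda(a/m)-\lambda(-a/m)\in\Lambda\cap i\R=\Z\Omega_-.
\end{align*}

At a prime $p\mid m$, inertia acts unipotently on $H^1_\ell(E)$ and non-trivially on $\chi$, so the Euler factor of the twist is $1$. Hence $L(E,\chi,s)=\sum\bar\chi(n)a_nn^{-s}$. As $\chi$ is primitive, $\sum_{a\bmod m}\chi(a)e^{2\pi ian/m}=\bar\chi(n)\chi(-1)m/\tau(\chi)$ for all $n$. Taking the Mellin transform of $\sum_a\chi(a)f(z+a/m)$ at $s=1$ thus gives Birch's formula
\begin{equation}\label{eq:birch}
 \frac{\chi(-1)m}{\tau(\chi)}\,L(E,\chi,1)=\sum_{a\bmod m}\chi(a)\lambda(a/m).
\end{equation}
With $\pm$ the sign of $\chi(-1)$, the left-hand side is $\Omega_\pm\sL(E,\chi)$ by \eqref{eq:Ltau}. On the right we may replace $\lambda(a/m)$ by $\mu(a)$, since $\sum_a\chi(a)=0$. As $m\geq3$, we can pair $a$ with $-a$ to obtain
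\[
 \sL(E,\chi)=\sum_{0<a<m/2}\chi(a)\,\frac{\mu(a)\pm\mu(-a)}{\Omega_\pm}\in\Z[\zeta_d].\qedhere
\]
\end{proof}

\subsection{Properties of $\sL(E,\rho)$}

We can now prove Theorem \ref{thm:main}, in the following more precise form. Its first assertion is listed as an assumption in \cite{DEW} Corollary 25, but follows from the other hypotheses by a well-known argument (cf.\ \cite{Rohrlich}).

\begin{theorem}\label{thm:properties}
Under the hypotheses of Theorem \ref{thm:main}, $\ord_{s=1}L(E,\rho,s)=\langle\rho,E(K)_\C\rangle$, and the numbers $\BSD(E,\rho)=\sL(E,\rho)$ satisfy {\rm(C1)--(C6)}.
\end{theorem}

\begin{proof}
Consider $\ord_{s=1}L(E,\rho,s)-\langle\rho,E(K)_\C\rangle$ as a function of the representation $\rho$ of $\Gal(K/\Q)$. It is additive, and it vanishes on permutation representations by the rank part of the Birch--Swinnerton-Dyer conjecture. It takes the same value on all conjugates $\rho^\sigma$, by (D1) and because $E(K)_\C$ has rational character. By Artin's induction theorem, a positive multiple of the rational-valued character $\sum_\sigma\rho^\sigma$ is a $\Z$-linear combination of permutation characters. So the function is zero.

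\smallskip\noindent C1. Complex conjugation permutes the embeddings of $F$ with $r_1$ fixed points and $r_2$ transpositions. Thus $\Ind_{F/\Q}\triv$ has $d^+=r_1+r_2$ and $d^-=r_2$, and $\sL(E,\Ind_{F/\Q}\triv)$ is the left-hand side of \eqref{bsd}.

\smallskip\noindent C2. Every factor in Definition \ref{def:L} is multiplicative.

\smallskip\noindent C3. The leading terms in \eqref{eq:fe} give $L^*(E,\rho)=(-1)^rw_{E,\rho}L^*(E,\rho^*)$. Now use $w_{\rho^*}=w_\rho^{-1}$.

\smallskip\noindent C4. If $\rho\simeq\rho^*$, then $w_\rho=\pm1$ and $L(E,\rho,s)$ has real Dirichlet coefficients. On $(1,\infty)$ this function is real, tends to $1$ at infinity, and has no zero by the Riemann hypothesis. It is therefore positive there, and $L^*(E,\rho)>0$.

\smallskip\noindent C5. If $r=0$ then $L(E,\rho,1)\neq0$, and Theorem \ref{thm:equivariance} applies.

\smallskip\noindent C6. A curve without non-trivial isogenies over $\Q$ has no rational point of prime order, so Theorem \ref{thm:integrality} covers both cases.
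\end{proof}

\section{Norms and conjugates of $L$-values}\label{s:norms}

In this section $\zeta$ is a square root of $w_\rho^2/w_{E,\rho}$, and $k^+=k\cap\R$ for a number field $k$. We will need the root number formula of \cite{Dok} Theorem 16: if $N$ and $\f_\rho$ are coprime, then
\begin{equation}\label{eq:root}
 \zeta^2=(-1)^{d^-}w_E^{\dim\rho}\det\rho(N),
\end{equation}
with $\det\rho$ viewed as a primitive Dirichlet character.

\begin{corollary}\label{cor:norms}
Assume the hypotheses of Theorem \ref{thm:main}, and let $L(E,\rho,1)\ne0$. Put $k=\Q(\rho)$. Using Artin's induction theorem, choose $h\geq1$ and number fields $F_i,F_j'$ with
\[
 \Bigl(\bigoplus_{\sigma\in\Gal(k/\Q)}\rho^\sigma\Bigr)^{\oplus h}\oplus\bigoplus_i\Ind_{F_i/\Q}\triv\simeq\bigoplus_j\Ind_{F'_j/\Q}\triv,
\]
and define $B>0$ by $B^h=\prod_j\BSD(E/F_j')/\prod_i\BSD(E/F_i)$. Then
\begin{enumerate}[leftmargin=2.5em]
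\item $\zeta\sL(E,\rho)$ is a totally real element of $k(\zeta)$; in particular $\arg\sL(E,\rho)=\arg(\pm\zeta^{-1})$.
\item $N_{k/\Q}(\sL(E,\rho))=\pm B$, and the sign is $+$ for odd $h$.
\item If $\rho\not\simeq\rho^*$ and $\zeta\in k$, then $N_{k^+/\Q}(\zeta\sL(E,\rho))=\pm\sqrt B$.
\item If $\rho\not\simeq\rho^*$ and $\zeta\notin k$, then $N_{k(\zeta)^+/\Q}(\zeta\sL(E,\rho))=\pm B$.
\item The fractional ideal of $k$ generated by $\sL(E,\rho)$ is stable under complex conjugation if and only if $\zeta$ is a root of unity. This is so when $N$ and $\f_\rho$ are coprime.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $x=\sL(E,\rho)$ and $y=\zeta x$. By (C5) and (C3), $x\in k$ and $\bar x=\sL(E,\rho^*)=\zeta^2x$. Thus $y^2=x\bar x$.

1) As $k/\Q$ is abelian, $x\bar x$ is totally positive.

2) By (C5), (C2) and (C1), the rational number $N_{k/\Q}(x)$ has $h$th power $B^h$.

3) and 4) Here $[k:k^+]=2$, so $N_{k^+/\Q}(y^2)=N_{k/\Q}(x)$, which is positive and hence equals $B$. If $\zeta\in k$, then $y\in k^+$ and (3) follows. Otherwise $k(\zeta)^+=k^+(y)$ is quadratic over $k^+$, and $y$ has relative norm $-y^2$, which gives (4).

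5) The ideal is stable exactly when $\bar x/x=\zeta^2$ is a unit. All conjugates of $\bar x/x$ have absolute value $1$, so by Kronecker's theorem this happens exactly when it is a root of unity. The last claim follows from \eqref{eq:root}.
\end{proof}

In \cite{DEW} Corollary 26(1), $\bar x/x$ is inferred to be a root of unity from its absolute values alone. The following unconditional example shows that it need not be one.

\begin{example}\label{ex}
Let $E_0=X_0(11)$, with Cremona label 11a1, and let $E$ be its quadratic twist by $5$. Let $\chi$ be the character of conductor $5$ with $\chi(2)=i$. As $\chi^2$ is the character of $\Q(\sqrt5)$, we have $L(E,\chi,s)=L(E_0,\bar\chi,s)$, and the functional equation is known. Applying \eqref{eq:root} to $E_0$ and $\bar\chi$, with $w_{E_0}=1$, gives $w_{E,\chi}=-w_{\bar\chi}^2=-w_\chi^{-2}$. Moreover $\tau(\chi)=2\sin\frac{4\pi}5+2i\sin\frac{2\pi}5$ has square $\sqrt5(-1+2i)$. So for the pair $(E,\chi)$,
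\[
 \zeta^2=-w_\chi^4=-\frac{\tau(\chi)^4}{25}=\frac{3+4i}5.
\]
By the functional equation this equals $\overline{\sL(E,\chi)}/\sL(E,\chi)$, and it is not an algebraic integer.

It remains to see that $L(E,\chi,1)\neq0$. Let $\lambda$, $\Lambda$, $\Omega_+$ and $a_n$ now refer to $E_0$. Its Manin constant is $1$, $\Lambda\cap\R=\Z\Omega_+$, $a_5=1$ and $\lambda(0)=L(E_0,1)=\Omega_+/5$ (see \cite{Cremona}). The cusps $a/5$ are $\Gamma_0(11)$-equivalent to $0$, so $\nu_a=\lambda(a/5)-\lambda(0)$ lies in $\Lambda$. The Hecke relation $a_5\lambda(0)=\lambda(0)+\sum_{a=0}^4\lambda(a/5)$ gives
\[
 2\re(\nu_1+\nu_2)=\nu_1+\nu_2+\nu_3+\nu_4=-5\lambda(0)=-\Omega_+.
\]
Hence $\nu_1$ and $\nu_2$ cannot both be real. By \eqref{eq:birch}, $L(E_0,\bar\chi,1)$ is a non-zero multiple of $\im\nu_1-i\im\nu_2$, and so it does not vanish.
\end{example}

\end{document}
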